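\documentclass{article}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\lce}{\operatorname{lce}}
\newcommand{\scan}{\textsf{scan}}
\newcommand{\block}[1]{\smallskip\noindent\textbf{#1.}\ }

\title{Deterministic Sparse Suffix Sorting in the Restore Model\\ without Parsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a rewritable text of length $n$ and $m$ text positions that arrive online,
we compute the sparse suffix array and the sparse longest common prefix array deterministically in
$\Oh((c+m\lg m\lg n)\,\alpha(n))$ time with $\Oh(m)$ words of additional space.
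Here $c$ counts the text positions needed to tell the $m$ suffixes apart, and $\alpha$ is the inverse Ackermann function.
This implies the theorem of Fischer, I, and K\"oppl, whose time bound is $\Oh(c\sqrt{\lg n}+m\lg m\lg n\lg^*n)$.
The proof is short and uses no locally consistent parsing.
It relies only on balanced search trees and union--find.
\end{abstract}

\section{Introduction}
Many text indexes are built by sorting suffixes, and some of them need only a small selection of the suffixes~\cite{KU96}.
The \emph{sparse suffix sorting problem} asks for the lexicographic order of those suffixes of a text $T[0..n)$ that start in a given set $\Pos$ of $m$ positions.
Listing $\Pos$ in this order gives the \emph{sparse suffix array} (SSA).
The \emph{sparse longest common prefix array} (SLCP) holds the length of the longest common prefix of every two neighbors in the SSA.
Both arrays fit into $\Oh(m)$ words, and the difficulty is to compute them quickly within that space.

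With randomization, the problem is well understood.
Following Bille et al.~\cite{Bille16} and I et al.~\cite{IKK14},
linear time was reached with a Monte Carlo algorithm by Gawrychowski and Kociumaka~\cite{GK17},
and with a Las Vegas algorithm by Birenzwige et al.~\cite{BGP20}.
Ayad et al.~\cite{ALPV26} gave a simple Monte Carlo algorithm with $\Oh(n\lg m)$ time,
and Prezza~\cite{Prezza18} gave one that works in place on a rewritable text.

The fast deterministic algorithms are based on locally consistent parsing.
Fischer, I, and K\"oppl~\cite{FIK20} work online on a rewritable text.
They design a stable variant of edit sensitive parsing, whose parse trees they truncate, store inside the text, and merge there.
For a read-only text,
Birenzwige et al.~\cite{BGP20} obtain $\Oh(n\lg(n/m))$ time if $m=\Omega(\lg n)$,
and Kosolobov and Sivukhin~\cite{KS24} obtain $\Oh(n\log_m n)$ time if $m=\Omega(\lg^2n)$.
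These two results do not imply the theorem of~\cite{FIK20},
which is online, holds for every $m$, and can give sublinear time.
We know of no earlier proof of that theorem other than the original one.

\subsection{Computational Model}
We use the model of~\cite{FIK20}.
The machine is a word RAM with the usual arithmetic and bitwise operations on words of $\Omega(\lg n)$ bits, where $\lg=\log_2$.
The alphabet is $[0..\sigma)$ with $\sigma\ge2$, and a character fits into $\Oh(1)$ words.
The text is already in memory, packed with $\lceil\lg\sigma\rceil$ bits per character.
In the \emph{restore model}~\cite{CMR18}, an algorithm may overwrite these bits, but must leave the original text behind when it terminates.
The positions of $\Pos$ are revealed one at a time, in any order, and $m$ is not known in advance.
We assume $m\ge2$.

\subsection{Algorithm Outline and Our Results}
A \emph{longest common extension} (LCE) query $\lce(i,j)$ returns the length of the longest common prefix of $T[i..n)$ and $T[j..n)$.
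As in~\cite{FIK20}, we measure the running time by the size of
\[
  \Com:=\bigcup_{p,p'\in\Pos,\ p\ne p'}[p..p+\lce(p,p')].
\]

\begin{theorem}\label{thm:main}
There is a deterministic online algorithm that maintains the order of the suffixes starting in $\Pos$,
outputs their SSA and SLCP, and restores $T$.
It takes $\Oh((|\Com|+m\lg m\lg n)\,\alpha(n))$ time in total, and $\Oh(m)$ words besides the text.
\end{theorem}

The main theorem of~\cite{FIK20} has the same hypotheses, the same space bound, and the time bound
\[
  \Oh\bigl(|\Com|(\sqrt{\lg\sigma}+\lg\lg n)+m\lg m\lg n\lg^*n\bigr).
\]
It follows from Theorem~\ref{thm:main}, since $\alpha(n)=\Oh(\lg^*n)$ and $\lg^*n=\Oh(\lg\lg n)$.

The algorithm compares suffixes from left to right and remembers, in a union--find structure, which substrings it has found to be equal.
Only substrings at sampled positions are remembered, so the structure is smaller than the part of the text that has been matched.
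That part is repetitive, so a constant fraction of it can be overwritten to hold the structure.
When the room runs out, the matched part must have doubled.
We then discard the structure, restore the text, and start again with more room.

\subsection{From Suffix Sorting to LCE Queries}
Theorem~\ref{thm:main} is a consequence of the following result.

\begin{theorem}\label{thm:lce}
Suppose that the insertions into $\Pos$ are interleaved with $q$ queries $\lce(i,j)$ for distinct $i,j\in\Pos$.
We can answer the queries online and deterministically, and finally restore $T$, in
$\Oh((|\Com|+q\lg n)\,\alpha(n)+m\lg m\lg n)$ total time with $\Oh(m)$ additional words.
Between the queries, any character of the original text can be read in constant time.
\end{theorem}

\begin{observation}\label{obs:reduction}
Theorem~\ref{thm:lce} implies Theorem~\ref{thm:main}.
\end{observation}
\begin{proof}
Keep the suffixes in an AVL tree.
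Two suffixes are compared by one LCE query and by reading the two characters that follow their common prefix; a suffix that has ended is the smaller one.
After an insertion, two more queries give the LCE values of the new suffix with its neighbors, which we store in the tree.
Hence $q=\Oh(m\lg m)$, and an in-order traversal yields the SSA and the SLCP.
\end{proof}

\block{Origin of the ideas}
This reduction is the starting point of~\cite{FIK20}.
From there we also take the idea of storing an LCE data structure in one copy of a repeated substring, using periodicity if the copies overlap.
Our query procedure adapts that of Gawrychowski, Kociumaka, Rytter, and Wale\'n~\cite{GKRW16},
who combine union--find with nested difference covers to answer LCE queries over general alphabets, without a space restriction.
Their nested covers keep a fraction $(3/4)^k$ of the positions on level~$k$.
We need a fraction $\Oh(2^{-k})$, which we get from the Moser--de Bruijn decomposition of the integers~\cite{dB64}.
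Difference covers were brought to suffix sorting by Burkhardt and K\"arkk\"ainen~\cite{BK03}.
Replacing a piece of text by a pointer to an occurrence that is itself not replaced is familiar from block trees~\cite{BT21}.
What we add is a way to run the query procedure inside the text, at a cost that depends on $|\Com|$ rather than on~$n$.

\subsection{Outline of this Article}
Section~\ref{sec:lce} answers LCE queries with the help of a constant-time dictionary.
Section~\ref{sec:space} builds this dictionary in text space.
Section~\ref{sec:final} combines the two and proves Theorem~\ref{thm:lce}.

\subsection{Preliminaries}
We write $[a..b)$ for $\{a,\dots,b-1\}$ and $[a..b]$ for $\{a,\dots,b\}$.
The symbol $T$ always means the original text, even while its memory is overwritten.

\block{Cells}
Let $\beta:=\lceil \lg n/\lceil\lg\sigma\rceil\rceil$, so $1\le\beta\le\lceil\lg n\rceil$.
For $(a+1)\beta\le n$, \emph{cell}~$a$ is the memory that initially holds $T[a\beta..(a+1)\beta)$.
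A cell can be read and written in constant time, and can hold any integer of $[0..n)$.
The fewer than $\beta$ characters after the last cell are never overwritten.

\block{Union--find}
With union by rank and path compression, $M$ operations (creating a singleton, find, union) on at most $n$ elements take $\Oh(M\alpha(n))$ time~\cite{TvL84}.
Each element stores a parent and a rank, and an operation needs $\Oh(1)$ further words.

\block{Back pointers}
Suppose that every object $x$ of some universe owns a cell $A[x]$,
and that we keep an array $x_0,\dots,x_{f-1}$ of distinct objects with $A[x_r]=r$ for all $r<f$.
Then $x$ is in the array if and only if $A[x]<f$ and $x_{A[x]}=x$.
This constant-time test is correct whatever the other cells contain~\cite[Exercise~2.12]{AHU74}.
In our case they will contain text.

\section{LCE Queries with Nested Difference Covers}\label{sec:lce}
In this section we assume an abstract data type, which we implement in Section~\ref{sec:space}.
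A \emph{store} of \emph{capacity}~$s$ supports the following operations in constant time:
\begin{itemize}[nosep]
\item read up to $\beta$ consecutive characters of $T$;
\item look up or insert a key from $[0..\lfloor n/(2\beta)\rfloor)$;
\item read or write the two integers from $[0..n)$ that are attached to each inserted key.
\end{itemize}
It holds at most $s$ keys. An attempt to insert a further key is an \emph{overflow}.

\subsection{Windows}
Let $L$ and $h$ be the smallest integers with
\[
  4^L\ge n \qquad\text{and}\qquad 2^h\ge 2^{11}\beta .
\]
Digits are always taken in base four.
A \emph{window} of \emph{level} $k\ge h$ and \emph{side} $e\in\{1,2\}$ is an interval $[x..x+4^k)\subseteq[0..n)$
such that the $k$ lowest digits of $x$ belong to $\{0,e\}$.
Windows of different sides count as different objects, even if their intervals coincide.
The next two lemmas show that there are few windows, but enough to serve every query.

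\begin{lemma}\label{lem:count}
A set $K$ of text positions contains at most $|K|/(512\beta)$ windows.
\end{lemma}
\begin{proof}
Fix a level $k$, a side, and one of the $2^k$ admissible values of $x\bmod 4^k$.
The corresponding windows are disjoint, so $K$ contains at most $|K|/4^k$ of them.
The total is at most $\sum_{k\ge h}2|K|/2^k=4|K|/2^h\le|K|/(512\beta)$.
\end{proof}

\begin{lemma}\label{lem:align}
Given $i$ and $j$, we can find in $\Oh(\lg n)$ time an integer $z\in[-4^L..0)$ such that
all digits of $(i+z)\bmod4^L$ are in $\{0,1\}$, and all digits of $(j+z)\bmod4^L$ are in $\{0,2\}$.
\end{lemma}
\begin{proof}
Start with $z=0$ and fix the digits $k=0,\dots,L-1$ in turn.
Adding $a4^k$ to $z$, for $a\in[0..4)$, preserves the lower digits of $i+z$ and $j+z$, and adds $a$ modulo four to digit $k$ of both.
Two values of $a$ make that digit of $j+z$ even.
They differ by two, so one of them puts the digit of $i+z$ into $\{0,1\}$.
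At the end, subtract $4^L$ from $z$.
\end{proof}

\block{Keys}
The \emph{key} of a window is the binary number that consists of
a leading one, the bit $e-1$, the $2(L-k)$ bits of $\lfloor x/4^k\rfloor$,
and a $k$-bit mask telling which of the $k$ lowest digits of $x$ are nonzero.
The key has $2L-k+2$ bits.
Its length determines $k$, so different windows have different keys.
All keys are smaller than the integer $2^{2L-h+2}<16n/2^h\le n/(2\beta)$, and hence are valid keys of a store.

\subsection{Answering a Query}
We partition the windows into classes, which are initially singletons, and keep the following invariant.
\begin{quote}
\textbf{Property 1.} Windows of the same class have the same level and spell the same substring of $T$.
\end{quote}
The classes are represented by union--find.
A window is inserted into the store when it first takes part in a union, and its two integers are its rank and the key of its parent.
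A window that is not in the store is a singleton.

Consider a query $\lce(i,j)$.
Let $J:=[0..n-\max(i,j))$, and call $t\in J$ a \emph{mismatch} if $T[i+t]\ne T[j+t]$.
The answer is the smallest mismatch, or $|J|$ if there is none.
Take $z$ from Lemma~\ref{lem:align}.
A \emph{block} of level $k$ is an integer interval $I=[t..t+4^k)$ with $t\equiv z\pmod{4^k}$.
For $k\ge1$, it splits into four blocks of level $k-1$, its \emph{children}.
The \emph{root} block $[z..z+4^{L+1})$ contains $J$.

If a block $I\subseteq J$ has level $k\ge h$, then $k\le L$.
By the choice of $z$, the shifted intervals $i+I$ and $j+I$ are then windows of sides $1$ and $2$, respectively.
We call them \emph{the windows of~$I$}.
Their keys can be computed in constant time,
because their masks are the $k$ lowest bits of two $L$-bit masks that we compute once along with $z$.

We call the following procedure on the root, and answer $|J|$ if that call returns.

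\begin{quote}
$\scan(I)$, for a block $I$ of level $k$:
\begin{enumerate}[label=(\arabic*),nosep]
\item If $I\cap J=\emptyset$, return.
\item If $I\subseteq J$ and the windows of $I$ are in the same class, return.
\item If $k>h$, call $\scan$ on the children of $I$ from left to right.
      Otherwise, search $I\cap J$ for its smallest mismatch by reading the text;
      if there is one, stop the whole query and report it.
\item If $I\subseteq J$, unite the classes of the windows of $I$.
\end{enumerate}
\end{quote}
The root is not contained in $J$, and every other visited block has level at least $h$.
So the windows in Steps~(2) and~(4) exist.
If the store overflows in Step~(4), we abandon the query.

\begin{lemma}\label{lem:scan}
Starting with an empty store of capacity $s$, run $q$ queries, of which only the last may be abandoned.
\begin{enumerate}[label=(\alph*),nosep]
\item Every query that is not abandoned is answered correctly.
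\item Every window that a query with $\ell=\lce(i,j)$ inserts, or tries to insert, lies in $[i..i+\ell)$ or in $[j..j+\ell)$.
\item The queries take $\Oh((s+q\lg n)\,\alpha(n)+s\beta)$ time and $\Oh(1)$ words besides the store.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction over the execution, Property~1 holds, and $\scan(I)$ returns or reaches Step~(4) only if $I\cap J$ has no mismatch.
Indeed, Step~(2) is justified by Property~1, Step~(3) checks all of $I\cap J$, and therefore Step~(4) preserves Property~1.
Since we proceed from left to right, there is never a mismatch to the left of the current block.
This proves~(a). It also shows that $I\subseteq[0..\ell)$ whenever we unite in Step~(4), which proves~(b).

For~(c), say that a call is \emph{active} if it reaches Step~(3).
Every call except the one on the root is made by an active call, which makes at most four.
So it suffices to count the active calls, which are of two kinds.
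\begin{itemize}
\item \emph{Calls that complete a union.}
The two classes were different in Step~(2), and the calls in Step~(3) change only classes of lower levels.
So each union joins two different classes of stored windows, and there are at most $s$ such calls over all queries.
\item \emph{All other active calls.}
Such a call either is still running when the query stops, or has a block that intersects $J$ without being contained in it.
In the second case the block contains the first or the last element of $J$.
Hence each query has at most three of these calls per level.
\end{itemize}
Altogether there are $\Oh(s+q\lg n)$ calls, each with $\Oh(1)$ union--find operations.
At most $s+3q$ of them read the text.
Such a call compares at most $4^h=\Oh(\beta^2)$ characters in chunks of $\beta$,
and inspects at most one chunk character by character, which takes $\Oh(\beta)$ time.
Since $\beta=\Oh(\lg n)$, the time bound follows.

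The recursion needs no stack, because the parent and the next sibling of a block can be computed in constant time from $t$, $k$, and~$z$.
\end{proof}

\section{A Dictionary in Text Space}\label{sec:space}
A \emph{match} is a triple $(p,\bar p,\ell)$ with $p\ne\bar p$ and $T[p..p+\ell)=T[\bar p..\bar p+\ell)$.
It \emph{covers} the positions $[p..p+\ell)$.
In this section we are given at most $m$ matches, and $\kappa$ denotes the number of positions covered by at least one of them.
We can compute $\kappa$ by sorting the matches by $p$.
Our goal is a store of capacity $\Omega(\kappa/\beta)$.

\subsection{Recyclable Pages}
Suppose that $\kappa\ge32\beta m$, and set $b:=4\beta\lfloor\kappa/(32\beta m)\rfloor$.
Then $\kappa/(16m)\le b\le\kappa/(8m)$.
We cut $[0..n)$ into \emph{pages} of length $b$, the last of which may be shorter.
A \emph{source} of a page is an interval that is disjoint from the page and spells the same substring of $T$.

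\begin{lemma}\label{lem:pages}
In $\Oh(m\lg m)$ time and $\Oh(m)$ words, we can select $\Oh(m)$ pages of length $b$, called \emph{recyclable}, and one source for each, such that
\begin{enumerate}[label=(\alph*),nosep]
\item the total length of the recyclable pages is between $\kappa/12$ and $\kappa$, and
\item none of the selected sources intersects a recyclable page.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a page $[x..x+b)$ \emph{good} if some match $(p,\bar p,\ell)$ covers all of $[x..x+3b)$.
Of the positions covered by a match, all but the first $b$ and the last $3b$ lie in good pages.
So the total length of the good pages is at least $\kappa-4bm\ge\kappa/2$.
It is also at most $\kappa$, so there are at most $16m$ good pages.
The pages made good by one match are consecutive.
Hence one sweep over the sorted matches lists each good page once, together with such a match.

Every good page has a source. Let $d:=\bar p-p$.
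If $|d|\ge b$, take $[x+d..x+d+b)$.
Otherwise $T[p..p+\ell)$ has period $|d|$.
Then take $[x+d'..x+d'+b)$, where $d':=|d|\lceil b/|d|\rceil\in[b..2b)$; this interval lies within $[x..x+3b)$.

At least half of the good pages have their source on the same side, say to their right; the other case is symmetric.
Visit these pages from left to right, and select a page unless it intersects the source of a page selected earlier.
The excluded pages are kept in a balanced search tree.
A source intersects at most two pages, so we select at least a third of the visited pages, which gives~(a).
A selected page avoids the sources of earlier pages by the selection rule.
It avoids its own source and those of later pages because they lie to its right. This gives~(b).
\end{proof}

\subsection{Representation of the Store}
The odd cells of the recyclable pages will hold the entries of the store.
The even cells of the whole text will serve as a table that is addressed directly by the keys.

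\begin{lemma}\label{lem:store}
In $\Oh(m\lg m)$ time we can set up an empty store of capacity $\lfloor\kappa/(192\beta)\rfloor$ that uses $\Oh(m)$ words besides the text.
Between any two operations, we can discard it and restore the text in $\Oh(1+\kappa/\beta)$ time.
\end{lemma}
\begin{proof}
\block{Heap}
We first obtain an uninitialized array of at least $\kappa/(48\beta)$ cells, the \emph{heap}.
If $\kappa<32\beta m$, we take it from the $\Oh(m)$ additional words, and no page is recyclable.
Otherwise, we apply Lemma~\ref{lem:pages} and keep the recyclable pages and their sources in an array.
We write the array index of each recyclable page into the first odd cell of that page.
With these back pointers, we can test in constant time whether a page is recyclable, and find its source.
The other odd cells of the recyclable pages form the heap.
Each recyclable page contributes exactly $b/(2\beta)-1\ge b/(4\beta)$ cells.
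So the heap is large enough by Lemma~\ref{lem:pages}(a), and its $r$-th cell can be located with one division.

\block{Keys}
We view the heap as an array of records of four cells each, which gives the claimed capacity.
Key $y$ owns cell $2y$ of the text.
To insert $y$, we take the next unused record and write into it the key $y$, the two attached integers, and the original content of cell $2y$.
Then we overwrite cell $2y$ with the index of the record.
A lookup is now a back pointer test.
The heap contains no even cell of the text, so these two uses of the text do not interfere.

\block{Reading}
Up to $\beta$ consecutive characters meet at most two cells, so it suffices to recover the original content of one cell in constant time.
\begin{itemize}[nosep]
\item An even cell $2y$ is saved in the record of $y$ if $y$ has been inserted, and is unchanged otherwise.
\item An odd cell outside the recyclable pages is unchanged.
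\item For an odd cell of a recyclable page, we read the corresponding $\beta$ characters of the source.
      By Lemma~\ref{lem:pages}(b), this needs only the first two cases.
\end{itemize}

\block{Restoring}
First we copy the saved content of every record back to its even cell.
Now everything outside the recyclable pages is intact, including all sources.
Then we copy each recyclable page from its source.
Both steps take $\Oh(1+\kappa/\beta)$ time.
\end{proof}

\section{Sparse Suffix Sorting in Text Space}\label{sec:final}
It remains to supply the matches. They come from the queries themselves.

\begin{proof}[Proof of Theorem~\ref{thm:lce}]
For each $p\in\Pos$ we keep the longest match $(p,\bar p,\ell)$ reported so far by a query involving $p$, if there is one.
These matches are held in a balanced search tree with key $p$, and each answered query updates at most two of them.
Let $K$ be the set of positions that they cover.
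The set $K$ only grows, and it is always a subset of $\Com$.
Once a query has been answered with $\ell=\lce(i,j)$, the set $K$ contains $[i..i+\ell)$ and $[j..j+\ell)$.

\block{Phases}
The algorithm works in phases.
A phase begins with the text intact.
It applies Lemma~\ref{lem:store} to the current matches, so that $\kappa=|K|$; in the first phase, $\kappa=0$.
It then answers queries as in Section~\ref{sec:lce}, starting from singleton classes.
If the store overflows, we restore the text, answer the abandoned query by comparing characters one by one, update the matches, and begin the next phase.
After the last query we restore the text.
All answers are correct by Lemma~\ref{lem:scan}(a), and we use $\Oh(m)$ additional words at all times.

\block{Doubling}
Suppose that a phase begins with $|K|=\kappa$ and the next one with $|K|=\kappa'$.
Counting the window that caused the overflow, the phase has tried to insert more than $\kappa/(192\beta)$ different windows.
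By Lemma~\ref{lem:scan}(b), all of them lie in $K$ when the next phase begins.
Lemma~\ref{lem:count} gives
\[
  \frac{\kappa}{192\beta}<\frac{\kappa'}{512\beta},
  \qquad\text{and hence}\qquad \kappa'>2\kappa .
\]
So there are $\Oh(\lg n)$ phases, and their values of $\kappa$ sum to at most $2|\Com|$.

\block{Time}
By Lemmas~\ref{lem:scan}(c) and~\ref{lem:store}, a phase with $q'$ queries takes
\[
  \Oh\bigl(m\lg m+\kappa+(\kappa/\beta+q'\lg n)\,\alpha(n)\bigr)
\]
time, including the updates of the matches and the restoration of the text.
The answer to an abandoned query is at most $\kappa'$, so computing it directly takes $\Oh(\kappa')$ time.
Summing over all phases yields
\begin{equation}\label{eq:total}
  \Oh\bigl(m\lg m\lg n+|\Com|+(|\Com|/\beta+q\lg n)\,\alpha(n)\bigr),
\end{equation}
which is within the claimed bound.
\end{proof}

By Observation~\ref{obs:reduction}, this completes the proof of Theorem~\ref{thm:main}.

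\section{Conclusion}
We have shown that online sparse suffix sorting in the restore model needs neither a parsing of the text nor a mergeable LCE data structure.
It is enough to remember equalities between sampled windows, and to start afresh whenever the space runs out.
By~\eqref{eq:total}, the dependence on $|\Com|$ is linear when $\log_\sigma n=\Omega(\alpha(n))$, and in particular for constant alphabets.
We have not tried to optimize the constants.

Our query time is amortized, which suffices for sorting.
The other contributions of~\cite{FIK20}, namely a static LCE trade-off with worst-case queries and an analysis of edit sensitive parsing, are not addressed here.
We leave open whether the factor $\alpha(n)$ can be removed for all alphabets, and whether a similar bound in terms of $|\Com|$ is possible on a read-only text.

\end{document}
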